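\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}[definition]{Observation}

\title{Tilt Assembly of Simple Polyominoes:\\ A Short Proof and a Linear-Time Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In tilt assembly, a shape grows from a seed by tiles that arrive one at a time along a row or column and stick on first contact. Becker, Fekete, Keldenich, Krupke, Rieck, Scheffer, and Schmidt showed that constructibility of a hole-free polyomino with $N$ tiles can be decided in $O(N\log N)$ time. We give a short, self-contained proof of this theorem. Greedy removal of tiles is safe because one tile can always be postponed, and it makes progress because of a parity count. Neither step needs a structural analysis of cuts. The algorithm uses only lists and a stack, and its running time improves to $O(N)$.
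\end{abstract}

\section{Introduction}

Particles at micro- and nano-scale are too small to be steered individually, but a uniform external force can move all of them at once. If they bond on contact, such a force can build objects by sending in one particle after another, as demonstrated by Manzoor et al.~\cite{manzoor}. The order matters, because a particle placed early may intercept one that is needed later. For some shapes, no order works.

This raises the question of how to recognize the shapes that can be built. The central result of Becker et al.~\cite[Theorem~5]{tilt} answers it for hole-free polyominoes: run the process backwards, and greedily remove convex tiles that are neither blocked nor needed for connectivity. The purpose of this note is to simplify the proof.

\subsection{Our Contribution}

We keep the greedy strategy of~\cite{tilt} and its division into a safety lemma, a progress lemma, and an implementation. Table~\ref{tab:compare} shows what changes in each part.

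\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{6.2cm}|p{5.6cm}|}
\hline
\textbf{Step} & \textbf{Becker et al.~\cite{tilt}} & \textbf{This note}\\
\hline
Safety & Structure of two-tile cuts in hole-free shapes, then repair of a removal sequence & One postponement step, valid with or without holes (Lemma~\ref{lem:safe})\\
\hline
Progress & Cases for how a removal path or a cut tile splits the shape, with convex tiles located in the pieces & Parity of the crossings of a closed walk with a ray (Lemma~\ref{lem:progress})\\
\hline
Algorithm & Balanced search trees, $O(N\log N)$ & Lists and a stack, $O(N)$ (Theorem~\ref{th:main})\\
\hline
\end{tabular}
\caption{The two proofs compared.}
\label{tab:compare}
\end{table}

The simplification starts from replacing the global requirement ``not a cut tile'' by a condition on one $2\times2$ square. The safety lemma then makes no use of hole-freeness, and the greedy rule needs no connectivity test. The only outside fact we use is the even--odd rule for closed polygonal curves.

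\subsection{Related Work}

Algorithmic assembly from square tiles goes back to Winfree~\cite{winfree}, whose tiles are guided by their glues. Becker et al.~\cite{swarms} studied how to rearrange particles by global forces and obstacles instead. Among the later work on assembly under such forces, Schmidt et al.~\cite{parallel} join entire subassemblies, and Balanza-Martinez et al.~\cite{fulltilt} design universal constructors. Keller et al.~\cite{keller} allow tiles to move in unit steps, and decide constructibility of tree-shaped objects in that model in linear time. Recently, Fekete et al.~\cite{domains} used tilt assembly to build environments for particle reconfiguration.

Closest to this note is~\cite{tilt}, which contains the only earlier proof of the theorem that we know of. Besides the overall plan, we take four ideas from it: reversing time, separating perpendicular from opposite removal directions in the safety lemma, examining the first corner to be removed in the progress lemma, and rechecking only a constant number of tiles after each removal. None of its results is assumed.

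\section{Preliminaries}

\begin{description}
\item[Polyomino:] We call the points of $\mathbb Z^2$ \emph{cells}; two cells are \emph{neighbors} if their distance is one. A \emph{polyomino} is a finite, nonempty, connected set $P$ of cells, called its \emph{tiles}, and $N=|P|$. It is \emph{simple}, or \emph{hole-free}, if $\mathbb Z^2\setminus P$ is connected. A \emph{leaf} is a tile with exactly one neighboring tile. We write $P-t$ for $P\setminus\{t\}$, and regard the empty set as connected.

\item[Lanes:] The \emph{north lane} of a cell $(x_0,y_0)$ is $\{(x,y): |x-x_0|\le 1,\ y>y_0\}$. The east, south, and west lanes are defined by rotation. A tile is \emph{free} in a set $R$ if one of its four lanes contains no tile of $R$.

\item[Constructibility:] In a \emph{construction step}, a new tile comes from infinity along a row or column and stops at the first cell that is a neighbor of an existing tile. Thus, it can be placed at an empty cell $p$ exactly if $p$ has a neighboring tile and the lane of $p$ from which it comes is empty. A polyomino is \emph{constructible} if such steps produce it from some single seed tile.

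\item[Decomposition:] A \emph{decomposition} of $P$ is an ordering $t_1,\dots,t_N$ of its tiles such that every \emph{stage} $\{t_i,\dots,t_N\}$ is connected and $t_i$ is free in that stage. By the previous item, decompositions are precisely the reversed construction orders. So $P$ is constructible if and only if it is \emph{decomposable}, i.e., has a decomposition.
\end{description}

\section{Constructibility of Simple Polyominoes}

The {\sc Tilt Assembly Problem} (TAP) is to decide whether a given polyomino is constructible and, if so, to find a construction. We solve it by repeatedly removing tiles of the following kind; see Fig.~\ref{fig:peel}(a).

\begin{definition}\label{def:peel}
A tile $t$ of $P$ is \emph{peelable} if, after a translation, rotation, or reflection of the grid (or a combination of these), we have $t=(0,0)$ and the following conditions hold for $a=(-1,0)$, $b=(0,-1)$, and $c=(-1,-1)$.
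\begin{enumerate}
\item[(i)] $P$ has no tile in the north lane of $t$, and none at $(1,0)$.
\item[(ii)] If $a,b\in P$, then $c\in P$.
\end{enumerate}
\end{definition}

\begin{figure}[h]
\centering
$\begin{array}{ccc}
\times&\times&\times\\
\times&\times&\times\\
a&t&\times\\
c&b&\\
&&\\
\multicolumn{3}{c}{\text{(a)}}
\end{array}
\qquad\qquad
\begin{array}{ccccc}
\circ&\circ&\times&\times&\times\\
\circ&\circ&\times&\times&\times\\
\times&\times&a&t&\times\\
\times&\times&c&b&\\
\times&\times&&&\\
\multicolumn{5}{c}{\text{(b)}}
\end{array}
\qquad\qquad
\begin{array}{ccccc}
\circ&\circ&\times&\times&\times\\
\circ&\circ&\times&\times&\times\\
\circ&u&a&t&\times\\
\circ&\circ&c&b&\\
\circ&\times&\times&\times&\\
\multicolumn{5}{c}{\text{(c)}}
\end{array}$
\caption{(a) A peelable tile $t$. (b), (c) The two cases of Lemma~\ref{lem:safe}. Cells marked $\times$ are empty by assumption; cells marked $\circ$ are then empty by connectivity.}
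\label{fig:peel}
\end{figure}

\subsection{Two Key Lemmas}

Deleting a tile never obstructs a lane, so it can spoil a decomposition only by disconnecting a stage. This gives the following.

\begin{observation}\label{obs:drop}
If $R-t$ is connected for every stage $R$ of a decomposition of $P$, then omitting $t$ yields a decomposition of $P-t$. In particular, deleting a leaf preserves decomposability.
\end{observation}

We first show that peeling a tile is never a mistake.

\begin{lemma}\label{lem:safe}
Let $t$ be a peelable tile of a polyomino $P$ with $N\ge2$. Then $P-t$ is connected, and it is decomposable if and only if $P$ is.
\end{lemma}

\begin{proof}
We use the coordinates of Definition~\ref{def:peel}. Call a set \emph{critical} if it contains $a,t,b$, but not $c$. The only possible neighbors of $t$ in $P$ are $a$ and $b$, so deleting $t$ cannot disconnect a connected subset of $P$ that is not critical. By (ii), $P-t$ is therefore connected. If it is decomposable, so is $P$, as $t$ is free.

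Conversely, let $P$ be decomposable. By Observation~\ref{obs:drop}, we only need a decomposition without a critical stage. If $c\notin P$, any decomposition will do, by (ii). Otherwise, take one in which $c$ comes as late as possible, and suppose that it has a critical stage. Then the stage $R$ that begins with $c$ contains $a,t,b$. We will find
\[
\text{a tile $u\in R-c$ that is free in $R$, such that $R-c-u$ is decomposable.}
\]
The set $R-u$ is then connected, since $c$ is a neighbor of both $a$ and $b$. So from $R$ we can remove $u$, then $c$, and then the rest. This postpones $c$, a contradiction.

The tile $c$ is free in $R$, while $a$ and $b$ occupy its north and east lanes. Two cases remain.

\begin{description}
\item[The west lane of $c$ is empty in $R$ (Fig.~\ref{fig:peel}(b)).]
This lane and the north lane of $t$ separate the quadrant $x\le-2$, $y\ge1$ from all other cells. As $R$ is connected, it has no tile in the quadrant. Hence the north lane of $a$ is empty in $R$. Moreover, $a$ is a leaf of the decomposable set $R-c$. By Observation~\ref{obs:drop}, we can take $u=a$.

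\item[The south lane of $c$ is empty in $R$ (Fig.~\ref{fig:peel}(c)).]
Let $u$ be the successor of $c$ in the decomposition. Then $R-c-u$ is decomposable, and some lane $L$ of $u$ is empty in $R-c$. If $c\notin L$, we are done. Otherwise, $L$ contains $c$, but neither its northern neighbor $a$ nor its eastern neighbor $b$. The only such lanes are the south lane of $(-2,0)$ and the west lane of $(0,-2)$. The latter cell is in the empty south lane of $c$, so $u=(-2,0)$.

Because of the empty lanes of $t$ and $c$, the connected set $R-c-u$ meets the column $x=-1$ only in $a$. It does not contain the western neighbor $u$ of $a$, so it has no tile with $x\le-2$. Hence the west lane of $u$ is empty in $R$.\qedhere
\end{description}
\end{proof}

It remains to show that there is a tile to peel. The absence of holes enters only through the next observation, in which a walk is drawn with unit segments between consecutive tiles.

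\begin{observation}\label{obs:parity}
Let $P$ be simple, and let $z$ be the center of a $2\times2$ block of cells that are not all in $P$. Then every closed walk in $P$ crosses the ray going north from $z$ an even number of times.
\end{observation}

Indeed, we can go straight from $z$ to an empty cell of the block, and from there through empty cells to infinity, without meeting the walk. So $z$ is in the unbounded region of the walk's complement, and the even--odd rule applies.

\begin{lemma}\label{lem:progress}
Every decomposable simple polyomino $P$ has a peelable tile.
\end{lemma}

\begin{proof}
A \emph{corner} is a tile that lacks at least one horizontal and at least one vertical neighbor in $P$. A \emph{northwest walk} from a tile steps north or west within $P$ for as long as possible, so it ends at a corner. The same holds for the other three diagonal directions.

Fix a decomposition, let $t$ be the first corner of $P$ in it, and let $R$ be the stage that begins with $t$. Then
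\[
\text{$R-t$ is connected and contains all corners of $P$ other than $t$.}
\]
Translate and rotate so that $t=(0,0)$ and its north lane $L$ is empty in $R$. Since $t$ is a corner, we can reflect so that $(1,0)\notin P$. We verify the two conditions of Definition~\ref{def:peel}.

\begin{description}
\item[Condition (i).]
Suppose that $q\in L\cap P$. A northwest and a northeast walk from $q$ end at corners $p$ and $p'$ with $y\ge1$. These lie in $R-t$, hence outside $L$, so $p$ has $x\le-2$ and $p'$ has $x\ge2$. Go from $p$ via $q$ to $p'$ along the two walks, and return to $p$ within $R-t$. The first part stays in $y\ge1$, so it crosses the ray going north from $(\frac12,\frac12)$ an odd number of times. The return avoids $L$, so it does not cross this ray. As $(1,0)\notin P$, this contradicts Observation~\ref{obs:parity}.

\item[Condition (ii).]
Suppose that $a,b\in P$ and $c\notin P$. Southwest walks from $a$ and $b$ avoid $t$, so they end in the connected set $R-t$. This gives a walk from $a$ to $b$ in $P-t$, which we close through $t$. By (i), the ray going north from $(-\frac12,-\frac12)$ is crossed exactly once, by the step from $t$ to $a$. As $c\notin P$, this contradicts Observation~\ref{obs:parity}.\qedhere
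\end{description}
\end{proof}

\subsection{An Efficient Algorithm}

The input is the list of tile coordinates, and we work on a standard word RAM.

\begin{theorem}\label{th:main}
Whether a simple polyomino with $N$ tiles is constructible can be decided in $O(N)$ time. If it is, a construction is found within the same time.
\end{theorem}

\begin{proof}
Remove peelable tiles in any order, until one tile is left or none is peelable. The shape stays simple, because every removed tile has an empty neighboring cell. By Lemma~\ref{lem:safe}, it stays connected, and it is decomposable if and only if the input is. If one tile is left, the removals in reverse order form a construction. Otherwise, the input is not constructible, by Lemma~\ref{lem:progress}.

For the implementation, call rows and columns \emph{lines}. Being connected, the input can be translated into $\{1,\dots,N\}^2$. By bucket sort, we obtain in $O(N)$ time a sorted, doubly linked list of the tiles of each line.

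A tile that is peelable through its north lane is the top tile of its column. Condition (i) is a comparison of its height with the tops of the two adjacent columns. Once (i) holds, condition (ii) can be read off the top two entries of the three lists. The other directions are symmetric. Thus, in $O(1)$ time we can \emph{test} a line, i.e., check whether one of its two end tiles is peelable in the outward direction along the line. The outcome depends only on this line and the two parallel lines next to it.

Start with all nonempty lines on a stack. Repeatedly pop a line and test it. If this finds a peelable tile, unlink it from its two lists, and push the three rows and three columns at distance at most one from it. Every line whose test would succeed is then always on the stack, so an empty stack means that no tile is peelable. There are at most $2N+6N$ pushes, and the total time is $O(N)$.
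\end{proof}

\section{Conclusion/Future Work}

We have derived the constructibility theorem of~\cite{tilt}, with a linear time bound, from one postponement step and one parity count. As in the statement of that theorem, the seed may be any tile. A remark in~\cite{tilt} also considers prescribing the seed. We do not treat that variant, since the first case of Lemma~\ref{lem:safe} may change the last tile of a decomposition.

Lemma~\ref{lem:safe} holds for all polyominoes, so peeling is a valid preprocessing step even in the presence of holes. Lemma~\ref{lem:progress} does not extend: a $3\times3$ square without its center is constructible, but has no peelable tile. Can the right tile for opening a hole be found efficiently? This would answer the question from~\cite{tilt} about TAP for non-simple polyominoes.

\end{document}
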